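\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\vfi}{\varphi}

\title[A short proof of the lack of $t$-free cumulants]{A short proof that $t$-free cumulants exist up to order six and no further}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free Probability ; Independence ; Cumulants ; Burgers Equation}
\subjclass[2020]{46L54}

\begin{document}

\begin{abstract}
Benaych-Georges and L\'evy interpolated between independence and freeness by a relation called $t$-freeness, and showed that for $0<t<+\infty$ it has cumulants up to order $6$ but none of order $7$. We give a short and self-contained proof of this result, which uses neither stochastic calculus nor any enumeration of permutations, and which excludes all the orders $n\geq 7$ at once. A cumulant has to be annihilated by two explicit derivations, and their commutator does not allow it.
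\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $a$ and $b$ be two independent random variables, and let $u$ be a unitary element which is free from the pair $\{a,b\}$. The elements $a$ and $ubu^*$ are independent if $u=1$, and free if $u$ is a Haar unitary. In \cite{BGL}, F. Benaych-Georges and T. L\'evy took for $u$ a free unitary Brownian motion at time $t$, and gave the name of \emph{$t$-freeness} to the resulting relation between $a$ and $ubu^*$.

At both ends of this family, there is for every $n$ a polynomial in the first $n$ moments which turns sums of variables into sums of numbers, namely the classical or the free cumulant of order $n$. In small orders, such polynomials persist for all $t$. For instance, on centered variables, the combination $m_4-(2+e^{-2t})m_2^2$ of the fourth and second moments is additive under $t$-freeness. The main result of \cite{BGL} is that this goes on up to order $6$, and fails at order $7$ whenever $0<t<+\infty$.

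The proof given there, which is the only one we know of, has two stages. Free It\^o calculus is first used to derive a differential system for the mixed moments, which is solved for words of length at most $6$. The contributions of the permutations of $\Sym_7$ to four coefficients are then counted, case by case, and lead to an inconsistent linear system. The absence of cumulants of all orders larger than $6$ is announced in the introduction of \cite{BGL}, but the argument is specific to the order $7$.

In this note, we replace the first stage by a direct application of the definition of freeness, and the second by the computation of one commutator. Suppose that we add to $a$ a small centered element $sb$ which is $t$-free with it. The terms in $s^2$ and $s^3$ of the Cauchy transform of $a+sb$ define two derivations of the algebra of polynomials in the moments of $a$. A cumulant of order $n\geq 4$ varies only by a multiple of $s^n$, so it is annihilated by both derivations, hence by their commutator. Now this commutator sends the moment $m_n$, for $n\geq 6$, to a non-zero numerical multiple of
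$$e^{-3t}(1-e^{-t})^2\; n(n-3)(n-6)\; m_{n-5},$$
up to non-linear terms. The first factors single out $t=0$ and $t=+\infty$, and the factor $n-6$ accounts for the threshold. The same expansion in $s$ also provides the cumulants of order at most $6$.

Let us say what is borrowed. The definitions are those of \cite{BGL}. The identities of Lemma \ref{words} are the centered case of formulae of \cite[Section 3.2.2]{BGL}, and the cumulants of small order and the factor $e^{-3t}(1-e^{-t})^2$ were found there too. None of these results is assumed here. That cumulants are tied to associativity is a known principle: see the work of T. Hasebe \cite[Section 13]{H}, and that of R. Speicher \cite{S} on associative products. Our commutator is an infinitesimal measure of non-associativity. The first of our two derivations generates a Burgers equation, whose inviscid form entered free probability with D. Voiculescu \cite{V}. Testing whether a flow of higher order commutes with this equation is a standard computation in the theory of integrable equations \cite{O,F}. Let us also mention that a different interpolation between the classical and free convolutions, which does have cumulants of all orders, was constructed in \cite{MP,BCG}.

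Section \ref{prelim} fixes the notation. The computation rules and the commutator are established in Section \ref{rules}, and the two main theorems are stated and proved in Section \ref{cumulants}.

\section{Preliminaries}\label{prelim}

\subsection{Probability spaces, $t$-freeness}

A \emph{non-commutative probability space} $(\M,\vfi)$ is a unital complex $*$-algebra with a tracial state. Subalgebras are unital and stable under adjunction, and the elements of $\ker\vfi$ are called \emph{centered}. Two subalgebras are \emph{free} if every product of centered elements taken alternately in one and in the other is centered. We refer to \cite{NS} for tensor and free products of such spaces.

Throughout the paper, $t\in[0,+\infty]$ is fixed, and $u$ is a unitary element distributed as a free unitary Brownian motion at time $t$. This means $u=1$ if $t=0$, and a Haar unitary if $t=+\infty$. For the other values of $t$, all we need to know is that the expectation of $u$ is $e^{-t/2}$ (see \cite{B}). We set
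$$q=e^{-t}\in[0,1].$$

\begin{definition}[$t$-freeness, \cite{BGL}]
Let $\A$ and $\B$ be subalgebras of $(\M,\vfi)$. Let $\psi$ be the state on the free product of the space $(\A,\vfi)\otimes(\B,\vfi)$ with the space generated by $u$. One says that $\A$ and $\B$ are \emph{$t$-free} if, for all $k\geq 1$, $a_1,\ldots,a_k\in\A$ and $b_1,\ldots,b_k\in\B$,
\begin{equation}\label{def}
\vfi(a_1b_1\cdots a_kb_k)=\psi(a_1ub_1u^*\cdots a_kub_ku^*).
\end{equation}
Two elements are $t$-free if they belong respectively to two $t$-free subalgebras.
\end{definition}

Any two spaces $\A$ and $\B$ have $t$-free copies, namely $\A$ and $u\B u^*$. For $t=0$, the right-hand side of \eqref{def} is $\vfi(a_1\cdots a_k)\vfi(b_1\cdots b_k)$. For $t=+\infty$, the elements $u$ and $u^*$ are centered, so that $\A$ and $\B$ are free.

\subsection{Polynomials in the moments}

Let $R=\C[m_1,m_2,\ldots]$, with the convention $m_0=1$, and let $J$ be the ideal generated by $m_1,m_2,\ldots$ We give $m_j$ the \emph{weight} $j$. Thus a homogeneous polynomial of weight $n\geq 1$ is congruent modulo $J^2$ to a multiple of $m_n$. For $K\in R$ and any $x\in\M$, self-adjoint or not, $K(x)$ denotes the value of $K$ at $m_j=\vfi(x^j)$. We shall use two simple facts.

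\smallskip
\noindent (F1) \emph{Any $n$ complex numbers are the first $n$ moments of a diagonal $n\times n$ matrix, for the normalized trace.} This follows from Newton's identities. In particular, an element of $R$ is determined by its values on matrices.

\smallskip
\noindent (F2) \emph{For $t$-free $a$ and $b$ and $n\geq1$, the difference $m_n(a+b)-m_n(a)-m_n(b)$ is a universal polynomial in the moments of $a$ and $b$, each monomial of which contains a moment of $a$ and a moment of $b$.} Indeed, by freeness, the expectation of a word in $a$ and $ubu^*$ is a polynomial in the moments of $u$ and the numbers $\psi(a^ib^j)=m_i(a)m_j(b)$. Moreover, the difference vanishes if $a=0$ or $b=0$.

\begin{definition}[Additive polynomial]
A polynomial $K\in R$ is \emph{additive} if the equality $K(a+b)=K(a)+K(b)$ holds for all $t$-free elements $a$ and $b$.
\end{definition}

\section{Computation rules and a commutator}\label{rules}

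In this section, $\A$ and $\B$ are two $t$-free subalgebras of $(\M,\vfi)$.

\subsection{Short alternating words}

\begin{lemma}\label{words}
Let $k\in\{1,2,3\}$. If $a_1,\ldots,a_k\in\A$ and $b_1,\ldots,b_k\in\B$ are centered, then
$$\vfi(a_1b_1\cdots a_kb_k)=q^k\,\vfi(a_1\cdots a_k)\,\vfi(b_1\cdots b_k).$$
\end{lemma}

\begin{proof}
Write $u=\psi(u)+v$, with $v$ centered, and expand the right-hand side of \eqref{def}. Since $|\psi(u)|^2=q$, the term which contains neither $v$ nor $v^*$ gives the announced value.

In any other term, the letters $v$ and $v^*$ cut the cyclic word $a_1b_1\cdots a_kb_k$ into $j\geq 1$ non-empty arcs. By traciality, this term is a multiple of $\psi(v_1x_1\cdots v_jx_j)$, where each $v_i$ is $v$ or $v^*$, the $x_i$ are the arcs, and $x_j$ is a longest one. Each of the other arcs has at most $k\leq 3$ letters. It therefore has exactly one letter from $\A$ or exactly one letter from $\B$, and so is centered in $\A\otimes\B$. Hence, in
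$$v_1x_1\cdots v_jx_j=v_1x_1\cdots v_j\,(x_j-\psi(x_j))+\psi(x_j)\,v_1x_1\cdots v_j,$$
both products on the right are alternating products of centered elements. By freeness, the expectation is zero.
\end{proof}

The case $k=1$ shows that $\vfi(ab)=\vfi(a)\vfi(b)$ for all $a\in\A$ and $b\in\B$. By traciality, the lemma is symmetric in $\A$ and $\B$, and so are its consequences below.

\subsection{Addition of a small element}

Consider the formal Cauchy transform
$$G=\sum_{n\geq 0}m_nz^{-n-1},$$
a series with coefficients in $R$. A prime denotes differentiation in $z$. We set
\begin{align*}
P&=-q^2\,G'+(1-q^2)\,G^2,\\
Q&=\tfrac12q^3\,G''-3q^2(1-q)\,GG'+(1-q)^2(1+2q)\,G^3.
\end{align*}
Derivations of $R$ act on series coefficient by coefficient, and so commute with differentiation in $z$. For any series $F\in R[[z^{-1}]]$, we denote by $D_F$ the unique derivation of $R$ such that $D_FG=F'$.

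\begin{proposition}\label{small}
Let $a\in\A$, and let $b\in\B$ be centered. For every $K\in R$, we have the following congruence of polynomials in $s$:
\begin{equation}\label{expansion}
K(a+sb)\equiv K(a)-\frac{s^2}{2}\,\vfi(b^2)\,(D_PK)(a)-\frac{s^3}{3}\,\vfi(b^3)\,(D_QK)(a)\pmod{s^4}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof, $G$, $P$ and $Q$ are evaluated at $a$. Let $r=(z-a)^{-1}\in\A[[z^{-1}]]$. We have $r'=-r^2$, so that $\vfi(r)=G$, $\vfi(r^2)=-G'$ and $\vfi(r^3)=\frac12G''$. By the resolvent expansion and traciality,
\begin{equation}\label{resolvent}
\vfi\big((z-a-sb)^{-1}\big)=\sum_{k\geq 0}s^k\vfi\big((rb)^kr\big)=G-\sum_{k\geq 1}\frac{s^k}{k}\,\vfi\big((rb)^k\big)'.
\end{equation}
The coefficients of the series $y=r-G$ are centered, and
$$\vfi(y^2)=-G'-G^2,\qquad \vfi(y^3)=\tfrac12G''+3GG'+2G^3.$$
Substituting $G+y$ for $r$ and applying Lemma \ref{words}, we find $\vfi(rb)=0$ and
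\begin{align*}
\vfi\big((rb)^2\big)&=G^2\vfi(b^2)+\vfi(ybyb)\\
&=\vfi(b^2)\big[G^2+q^2\vfi(y^2)\big]=\vfi(b^2)\,P,\\
\vfi\big((rb)^3\big)&=G^3\vfi(b^3)+3G\,\vfi(ybyb^2)+\vfi(ybybyb)\\
&=\vfi(b^3)\big[G^3+3q^2G\,\vfi(y^2)+q^3\vfi(y^3)\big]=\vfi(b^3)\,Q.
\end{align*}
Here the terms with a single $y$ vanish, and in $\vfi(ybyb^2)$ we have replaced $b^2$ by $b^2-\vfi(b^2)$, which is allowed because $\vfi(yby)=\vfi(y^2)\vfi(b)=0$.

Thus \eqref{resolvent} gives \eqref{expansion} for $K=m_n$. Modulo $s^4$, both sides of \eqref{expansion} are algebra morphisms in $K$, and the general case follows.
\end{proof}

\subsection{The commutator}

\begin{proposition}\label{commutator}
The derivation $Z=D_PD_Q-D_QD_P$ is given by
\begin{equation}\label{ZG}
ZG=3q^3(1-q)^2\,\big(G'\,(G'+G^2)'\big)'.
\end{equation}
It maps $J^2$ into itself and, for all $n\geq 6$,
\begin{equation}\label{Zm}
Zm_n\equiv 3q^3(1-q)^2\,n(n-3)(n-6)\,m_{n-5}\pmod{J^2}.
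\end{equation}
\end{proposition}

\begin{proof}
Set $\{F,H\}=D_FH-D_HF$. This bracket is bilinear, and $ZG=\{P,Q\}'$. On the monomials of $P$ and $Q$, the Leibniz rule gives
\begin{align*}
\{G',G''\}&=G''''-G''''=0,\\
\{G',GG'\}&=G''G'+GG'''-(GG')''=-2G'G'',\\
\{G',G^3\}&=3G^2G''-(G^3)''=-6G(G')^2,\\
\{G^2,G''\}&=(G^2)'''-2GG'''=6G'G'',\\
\{G^2,GG'\}&=(G^2)'G'+G(G^2)''-2G(GG')'=2G(G')^2,\\
\{G^2,G^3\}&=3G^2(G^2)'-2G(G^3)'=0.
\end{align*}
Hence
\begin{align*}
\{P,Q\}&=\big[3q^3(1-q^2)-6q^4(1-q)\big]\,G'G''+6q^2(1-q)^2\big[(1+2q)-(1+q)\big]\,G(G')^2\\
&=3q^3(1-q)^2\,G'\,(G''+2GG'),
\end{align*}
which proves \eqref{ZG}. Next, we have $G'\equiv-z^{-2}$ modulo $J$, and $G'+G^2\equiv-\sum_{p\geq 1}(p-1)m_pz^{-p-2}$ modulo $J^2$. Therefore
$$\big(G'\,(G'+G^2)'\big)'\equiv\sum_{p\geq 1}(p-1)(p+2)(p+5)\,m_p\,z^{-p-6}\pmod{J^2}.$$
Taking $p=n-5$ gives \eqref{Zm}. This also shows that every $Zm_j$ lies in $J$. Thus $Z(J)\subset J$ and, $Z$ being a derivation, $Z(J^2)\subset J^2$.
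\end{proof}

\section{Existence and non-existence of cumulants}\label{cumulants}

Let $n\geq 2$. A collection $c=(c(\sigma))_{\sigma\in\Sym_n}$ of complex numbers defines, on every non-commutative probability space, the $n$-linear form
$$k_c(x_1,\ldots,x_n)=\sum_{\sigma\in\Sym_n}c(\sigma)\prod_{(i_1\ldots i_\ell)\text{ cycle of }\sigma}\vfi(x_{i_1}\cdots x_{i_\ell}).$$

\begin{definition}[$t$-free cumulant, \cite{BGL}]\label{defcum}
The collection $c$ is a \emph{$t$-free cumulant of order $n$} if the sum of $c(\sigma)$ over the $n$-cycles is not zero, and if $k_c(x_1,\ldots,x_n)=0$ whenever the arguments can be split into two non-empty groups, contained respectively in two $t$-free subalgebras $\A$ and $\B$. It is \emph{conjugation-invariant} if $c$ is a class function on $\Sym_n$.
\end{definition}

We shall prove the two following statements. The first one is \cite[Theorem 4.3]{BGL}, and the case $n=7$ of the second one is \cite[Theorem 4.4]{BGL}.

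\begin{theorem}\label{existence}
Let $t\in[0,+\infty]$ and $2\leq n\leq 6$. There is a conjugation-invariant $t$-free cumulant of order $n$, and any two of them are proportional.
\end{theorem}

\begin{theorem}\label{nonexistence}
Let $n\geq 7$. The values of $t\in[0,+\infty]$ for which a $t$-free cumulant of order $n$ exists are exactly $0$ and $+\infty$.
\end{theorem}

We first reduce the question to one variable. Let $K_c\in R$ be defined by $K_c(x)=k_c(x,\ldots,x)$. It is homogeneous of weight $n$, and its coefficient of $m_n$ is the sum of $c(\sigma)$ over the $n$-cycles. Since conjugacy classes are cycle types, every homogeneous polynomial of weight $n$ is equal to $K_c$ for exactly one class function $c$.

\begin{lemma}\label{polar}
If $c$ is a $t$-free cumulant, then $K_c$ is additive. Conversely, if $c$ is a class function and $K_c$ is additive with a non-zero coefficient of $m_n$, then $c$ is a $t$-free cumulant.
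\end{lemma}

\begin{proof}
For the first assertion, expand $k_c(a+b,\ldots,a+b)$ by multilinearity. For the second, note that the form $k_c$ is symmetric. For $a\in\A$, $b\in\B$ and $0<j<n$, the coefficient of $s^j$ in the identity $K_c(a+sb)=K_c(a)+s^nK_c(b)$ shows that $k_c$ vanishes on $n-j$ copies of $a$ and $j$ copies of $b$. It remains to polarize in $a\in\A$, and then in $b\in\B$.
\end{proof}

\begin{remark}{\rm
In \cite[Definition 4.2]{BGL}, the vanishing is only required when the arguments are neither all in $\A$ nor all in $\B$. The lemma, and with it both theorems, also holds under this reading. Indeed, if $a\in\A\cap\B$, then $\vfi(aa^*)=|\vfi(a)|^2$. So the expansion above still gives additivity when $a$ and $b$ are $t$-free copies of non-scalar matrices. By continuity, (F1) and (F2), it gives additivity in general.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{nonexistence}]
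Suppose that a $t$-free cumulant of order $n\geq 7$ exists. By Lemma \ref{polar}, there is an additive polynomial $K$ of weight $n$ such that $K\equiv m_n$ modulo $J^2$. Take $t$-free copies of an arbitrary matrix $a$ and of a matrix $b$ whose first three moments are $0,1,1$. Comparing the identity $K(a+sb)=K(a)+s^nK(b)$ with \eqref{expansion}, we get $(D_PK)(a)=(D_QK)(a)=0$. By (F1), $D_PK=D_QK=0$. Hence, by Proposition \ref{commutator},
$$0=ZK\equiv Zm_n\equiv 3q^3(1-q)^2\,n(n-3)(n-6)\,m_{n-5}\pmod{J^2}.$$
This forces $q=1$ or $q=0$, that is, $t=0$ or $t=+\infty$.

Conversely, the classical and the free cumulant of order $n$ of one variable are polynomials of weight $n$ in its moments, congruent to $m_n$ modulo $J^2$. The first is the coefficient of $z^n/n!$ in $\log\sum_jm_jz^j/j!$, and is thus additive for $t=0$. The second is additive on free elements \cite[Lectures 11 and 12]{NS}, hence for $t=+\infty$. Lemma \ref{polar} turns them into $t$-free cumulants.
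\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By Lemma \ref{polar}, we must show that there is exactly one additive polynomial of weight $n$ congruent to $m_n$ modulo $J^2$.

$\bullet$ \emph{Uniqueness.} Let $K\neq 0$ be additive of weight $n$. Let $d$ be the lowest degree, in the ordinary sense, of a monomial of $K$. Take two $t$-free elements which both have the moments $m_1,\ldots,m_n$. By (F2), their sum has moments $2m_j$ modulo $J^2$. Additivity then gives $2^dK\equiv 2K$ modulo $J^{d+1}$, so that $d=1$. Thus $K\notin J^2$, and $K$ cannot be the difference of two solutions.

$\bullet$ \emph{Existence.} For $j\geq 2$, the central moment $\mu_j(x)=\vfi\big((x-\vfi(x))^j\big)$ is a polynomial of weight $j$, congruent to $m_j$ modulo $J^2$. We claim that the following polynomials are additive:
\begin{align*}
K_2&=\mu_2,\qquad K_3=\mu_3,\qquad K_4=\mu_4-(2+q^2)\mu_2^2,\qquad K_5=\mu_5-5(1+q^2)\mu_2\mu_3,\\
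K_6&=\mu_6-(6+9q^2)\mu_2\mu_4-(3+6q^2+q^3)\mu_3^2+(7+17q^2+6q^4)\mu_2^3.
\end{align*}
It is enough to check this on centered $t$-free elements $a$ and $b$. We denote their moments by $\alpha_j$ and $\beta_j$, and write $\delta(K)=K(a+b)-K(a)-K(b)$.

By Proposition \ref{small}, the polynomial $m_n(a+sb)$ has no term in $s$, and its coefficient of $s^2$ is
$$\frac n2\,\beta_2\Big[q^2(n-1)\,\alpha_{n-2}+(1-q^2)\sum_{i+j=n-2}\alpha_i\alpha_j\Big].$$
Exchanging the roles of $a$ and $b$ gives the coefficients of $s^{n-1}$ and $s^{n-2}$. For $n\leq 6$, the only mixed term still missing is that of $s^3$ when $n=6$. It is $2\beta_3$ times the coefficient of $z^{-6}$ in $Q$, which is
$$\big[10q^3+15q^2(1-q)+3(1-q)^2(1+2q)\big]\alpha_3=(3+6q^2+q^3)\,\alpha_3.$$
Setting $S=\alpha_4\beta_2+\alpha_2\beta_4$ and $T=\alpha_2^2\beta_2+\alpha_2\beta_2^2$, we obtain $\delta(\mu_2)=\delta(\mu_3)=0$ and
\begin{align*}
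\delta(\mu_4)&=(4+2q^2)\,\alpha_2\beta_2,\qquad \delta(\mu_5)=5(1+q^2)(\alpha_2\beta_3+\alpha_3\beta_2),\\
\delta(\mu_6)&=(6+9q^2)\,S+2(3+6q^2+q^3)\,\alpha_3\beta_3+3(1-q^2)\,T.
\end{align*}
It follows that
\begin{gather*}
\delta(\mu_2^2)=2\alpha_2\beta_2,\qquad \delta(\mu_2\mu_3)=\alpha_2\beta_3+\alpha_3\beta_2,\qquad \delta(\mu_3^2)=2\alpha_3\beta_3,\\
\delta(\mu_2\mu_4)=S+(4+2q^2)\,T,\qquad \delta(\mu_2^3)=3T.
\end{gather*}
Thus $\delta(K_4)=\delta(K_5)=0$, and
$$\delta(K_6)=\big[3(1-q^2)-(6+9q^2)(4+2q^2)+3(7+17q^2+6q^4)\big]\,T=0.\qedhere$$
\end{proof}

\begin{remark}{\rm
The argument gives a little more than what was stated. Homogeneous components of an additive polynomial are additive, and the proof of uniqueness is valid in every weight $n\geq1$. Hence, for $0<t<+\infty$, the additive polynomials are exactly the linear combinations of $m_1,K_2,\ldots,K_6$. Moreover, the Brownian motion has played no role. If $u$ is any unitary element in \eqref{def}, the same proofs apply with $q=|\psi(u)|^2$, and cumulants of an order $n\geq 7$ exist if and only if $q\in\{0,1\}$.}
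\end{remark}

\begin{thebibliography}{99}

\bibitem{BCG} F. Benaych-Georges, C. Cuenca, V. Gorin, \emph{Matrix addition and the Dunkl transform at high temperature}, arXiv:2105.03795.

\bibitem{BGL} F. Benaych-Georges, T. L\'evy, \emph{A continuous semigroup of notions of independence between the classical and the free one}, Ann. Probab. 39 (2011), 904--938. Statements are numbered as in arXiv:0811.2335.

\bibitem{B} P. Biane, \emph{Free Brownian motion, free stochastic calculus and random matrices}, in Free probability theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 1--19.

\bibitem{F} A. S. Fokas, \emph{A symmetry approach to exactly solvable evolution equations}, J. Math. Phys. 21 (1980), 1318--1325.

\bibitem{H} T. Hasebe, \emph{Conditionally monotone independence I: Independence, additive convolutions and related convolutions}, arXiv:0907.5473.

\bibitem{MP} P. Mergny, M. Potters, \emph{Rank one HCIZ at high temperature: interpolating between classical and free convolutions}, arXiv:2101.01810.

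\bibitem{NS} A. Nica, R. Speicher, \emph{Lectures on the combinatorics of free probability}, London Math. Soc. Lecture Note Ser. 335, Cambridge University Press, 2006.

\bibitem{O} P. J. Olver, \emph{Evolution equations possessing infinitely many symmetries}, J. Math. Phys. 18 (1977), 1212--1215.

\bibitem{S} R. Speicher, \emph{On universal products}, in Free probability theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 257--266.

\bibitem{V} D. Voiculescu, \emph{Addition of certain non-commuting random variables}, J. Funct. Anal. 66 (1986), 323--346.

\end{thebibliography}

\end{document}
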